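\documentclass[twocolumn,amssymb,aps,pra]{revtex4}
\usepackage{amsmath}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Loading any number of atoms from an optical lattice into a single
mode around a tapered optical fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show how any prescribed number $N$ of bosons can be moved from a Mott
insulator into the motional ground state of the potential around an
optical nanofibre. A single chirped pulse couples the pinned atoms to a
second, mobile internal state. We first show that, if the amplitude of
the pulse is tied to its detuning, the ground state of the resulting
two-component Bose--Hubbard model is known exactly for every trap
geometry, and that the smallest many-body gap along the pulse equals an
eigenvalue $\gamma$ of a one-atom problem. We then prove that an
exponential chirp prepares the single-mode Fock state, with arbitrarily
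small error, in a time of order $\sqrt N/\gamma$ up to logarithms. All
trap modes of the model are retained, the sites may couple unequally to
the trap, and no subsequent cooling is needed.
\end{abstract}

\maketitle

\section{Introduction}

Optical lattices and tapered fibres offer complementary kinds of control
over cold atoms. A Mott insulator supplies one atom per site in its
vibrational ground state \cite{Greiner}, while the two-colour evanescent
field of a nanofibre holds atoms close to a guided optical mode
\cite{LeKien,Vetsch}. More than a hundred single atoms have recently been
placed along such a fibre, although they are loaded at random and occupy
separate traps \cite{Takahata}.

Metrology and few-body physics often call for a definite number of atoms
in one and the same motional state. Culling schemes approach this by
spilling atoms from a shrinking trap \cite{Dudarev,Pons}, which works very
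well for up to ten fermions \cite{Serwane}. Feedback has prepared seven
laser-cooled atoms with a fidelity of 92\%, without control of their
motional state \cite{Hueper}.

Hennessy and Busch proposed to let a Mott insulator do the counting
\cite{HB}. In their scheme a fibre pierces the lattice, its evanescent
field lowers the nearby sites, and the lattice is switched off suddenly.
They found parameters for which 8 or 20 sites lie below the trapping
threshold. As they note, only certain numbers are available, these are
limited to a few tens, and the sample is left highly excited.

The closest results on coherent transfer into one mode come from quantum
optics. Brown \emph{et al.}\ found a dark state that turns $N$ atomic
excitations into $N$ photons, and estimated the errors perturbatively
\cite{Brown}. The linearly swept Tavis--Cummings model has been solved
exactly \cite{Sinitsyn}. Both treatments assume a single mode and equal
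couplings, neither of which is natural for a shallow trap that covers many
lattice sites. Recent Lee--Yang bounds on spectral gaps allow general
geometries \cite{LeeYang}, but rely on a field that would here act as a
source of atoms.

Here we replace the sudden switch-off by a chirped pulse between two
internal states. Within the model defined below, we prove that the pulse
loads exactly $N$ atoms into the trap ground state with probability at
least $1-\epsilon$, for every $N$ and every $\epsilon>0$. The proof rests
on an exact value for the minimum many-body gap and on an adiabatic
estimate in which the atom number enters only as $\sqrt N$. To our
knowledge, no earlier scheme for bosonic number states has such a
guarantee for a multimode trap.

Section~\ref{sec:pot} describes the potentials and the drive. The ground
state and the gap are derived in Sec.~\ref{sec:gap}, and the loading error
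is bounded in Sec.~\ref{sec:sweep}. We discuss the final state and the
limits of the model in Sec.~\ref{sec:state} and conclude in
Sec.~\ref{sec:con}. We set $\hbar=1$ throughout.

\section{Potential Forces}
\label{sec:pot}

\subsection{Lattice and fibre potentials}

As in Ref.~\cite{HB}, the fibre is perpendicular to a two-dimensional
lattice with one atom per site. We use two internal states, $a$ and $b$,
in a state-dependent lattice \cite{deVega,Krinner}. The atoms start in
state $a$, in which they are pinned. In state $b$ they tunnel within a
finite set $X$ of sites outside the repulsive wall of the fibre. Their
one-atom Hamiltonian $h^0$ contains the tunnelling, the evanescent and van
der Waals potentials, and any distortion by scattered lattice light. Its
detailed form will not matter.

The drive acts on a set $\Lambda\subseteq X$ of $N$ occupied sites. Atoms
on other sites are spectators, and the static potential they exert is
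included in $h^0$. The set $\Lambda$ can be fixed by a shaped addressing
beam \cite{Weitenberg}. It can also be fixed by the light shift of the
fibre, by shelving all but the innermost atoms in a third state whose
interaction blocks the drive. Every $N$ is available in this way if the
fibre is off-centre, since no two points of a square lattice are
equidistant from $(\sqrt2,1/3)$ \cite{Sierpinski}. We take $\Lambda$ as
given and do not count the time needed to select it.

\subsection{Sudden loading}

It is useful to see why a quench is not enough. In a well of frequency
$\omega$ the in-plane kinetic energy of an atom is exponentially
distributed with mean $\omega/2$. A semiclassical estimate therefore gives
a capture probability $1-e^{-2|V|/\omega}$ at a site where the fibre
potential is $V<0$. This is $0.86$ for $|V|=\omega$ and $0.63$ for
$|V|=\omega/2$, so the capture radius is not sharp.

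There is also an exact obstruction. Without interactions, atoms from
different sites stay in orthonormal orbitals $u_j$. The probability of
finding all of them in one mode $\phi$ is then
\begin{equation}
 N!\prod_{j}|\langle\phi|u_j\rangle|^2\le\frac{N!}{N^N},
 \label{eq:linear}
\end{equation}
because $\sum_j|\langle\phi|u_j\rangle|^2\le1$. This familiar bound is
$2.4\times10^{-3}$ for $N=8$ and $2.3\times10^{-8}$ for $N=20$, whatever
potentials are applied. Interactions have to take part in the loading.

\subsection{Interactions and drive}

We keep one band for each internal state and make three assumptions.
\begin{enumerate}
\item[(i)] Repulsion forbids two $a$ atoms on one site, and the $a$ level
has the same energy on all sites of $\Lambda$.
\item[(ii)] The $b$ atoms do not interact with each other. This is the
zero crossing of a Feshbach resonance, which is also invoked in
Ref.~\cite{HB}.
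\item[(iii)] An $a$ and a $b$ atom on the same site attract with an energy
$U>0$, whose size is arbitrary.
\end{enumerate}
Let $a_j$ be hard-core operators, with $n_j=a_j^\dagger a_j$ and
$\bar n_j=1-n_j$, and let $b_x$ be Bose operators. For a drive of
amplitude $g$ and detuning $\Delta$, the Hamiltonian in the rotating frame
is
\begin{align}
 H={}&\sum_{x,y\in X}h^0_{xy}b_x^\dagger b_y
 +\sum_{j\in\Lambda}\big[\Delta n_j-Un_jb_j^\dagger b_j\big]\nonumber\\
 &-g\sum_{j\in\Lambda}(a_j^\dagger b_j+b_j^\dagger a_j).
 \label{eq:model}
\end{align}

A single $b$ atom in the filled lattice is described by
\begin{equation}
 h=h^0-U\sum_{j\in\Lambda}|j\rangle\langle j|-E,
\end{equation}
where $E$ is chosen to make the lowest eigenvalue zero. We write
$0=E_0<E_1\le\dots$ for the eigenvalues, $\phi^{(m)}$ for the normalised
modes and $\beta_m$ for their annihilation operators. The target mode is
$\phi=\phi^{(0)}$. We assume that it is non-degenerate and that
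$\phi_j\ne0$ on $\Lambda$. By the Perron--Frobenius theorem this holds for
ordinary tunnelling on any connected set of sites.

We now put $\delta=\Delta-E$ and shape the pulse such that
\begin{equation}
 g^2=U\delta,\qquad\delta\ge0 .
 \label{eq:parabola}
\end{equation}
Up to the constant $EN$, the Hamiltonian then becomes a sum of squares,
\begin{align}
 H&=\sum_mE_m\beta_m^\dagger\beta_m+\sum_{j\in\Lambda}c_j^\dagger c_j,
 \label{eq:squares}\\
 c_j&=\sqrt\delta\,a_j-\sqrt U\,\bar n_jb_j ,
\end{align}
as one checks using $a_j^\dagger\bar n_j=a_j^\dagger$. This is a
Hamiltonian of the Rokhsar--Kivelson type \cite{RK}. Here it is reached
through the pulse shape, without tuning the value of $U$.

\section{Spectrum of the driven lattice}
\label{sec:gap}

Let $K=\sum_{j\in\Lambda}\bar n_j$ count the holes in $\Lambda$. In the
$N$-atom space it equals the number of $b$ atoms. For $S\subseteq\Lambda$
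let $|S\rangle$ be the state with holes on $S$ and no $b$ atoms, and
define
\begin{equation}
 \Psi\propto\sum_{S\subseteq\Lambda}\rho^S\,
 \frac{(\beta_0^\dagger)^{|S|}}{|S|!}\,|S\rangle,\qquad
 \rho_j=\frac{\sqrt{\delta/U}}{\phi_j},
 \label{eq:Psi}
\end{equation}
with $\rho^S=\prod_{j\in S}\rho_j$ and a positive normalisation constant.
At $\delta=0$ this is the Mott state $|\emptyset\rangle$. For
$\delta\to\infty$ it tends, up to a phase, to the Fock state
\begin{equation}
 |N\rangle=(\beta_0^\dagger)^N|\Lambda\rangle/\sqrt{N!}\,.
\end{equation}
The relevant energy scale is set by one atom and one hole,
\begin{equation}
 \gamma=\min_{j\in\Lambda}\ \min\operatorname{spec}
 \big(h+U|j\rangle\langle j|\big).
 \label{eq:gamma}
\end{equation}
It is positive, and the trial state $\phi$ gives $\gamma\le U|\phi_j|^2$.

\medskip\noindent\textbf{Theorem 1.} \emph{For every $\delta\ge0$, $\Psi$
is the unique $N$-atom ground state of Eq.~\eqref{eq:squares}. Its energy
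is zero and the gap above it is at least $\gamma$, with equality at
$\delta=0$.}\medskip

To prove this, note first that $\beta_m\Psi=0$ for $m\ge1$, and that
$b_j\Psi=\phi_j\beta_0\Psi$. In $c_j\Psi$ the contributions of $S$ and
$S\cup\{j\}$ then cancel, since $\sqrt\delta=\sqrt U\rho_j\phi_j$. Hence
$H\Psi=0$.

Next we reduce the geometry to a mean-field problem, in the spirit of the
comparison that Hermon and Salez made for the zero-range process
\cite{Hermon}. The step specific to our model is to share the kinetic
energy equally among the holes. For an $N$-atom state $\psi$ put
\begin{equation}
 f_{jx}=K^{-1/2}\big(\bar n_jb_x-\phi_x\rho_ja_j\big)\psi .
\end{equation}
These vectors contain $N-1$ atoms, so that $K\ge1$ and
$\sum_j\bar n_j/K=1$ on them. Because $h\phi=0$,
\begin{equation}
 \sum_{j}\sum_{x,y}h_{xy}\langle f_{jx}|f_{jy}\rangle
 =\sum_mE_m\|\beta_m\psi\|^2 .
\end{equation}
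Moreover $U\|f_{jj}\|^2=\|K^{-1/2}c_j\psi\|^2\le\|c_j\psi\|^2$. Adding
these and using $h+U|j\rangle\langle j|\ge\gamma$ gives
$\langle\psi|H|\psi\rangle\ge\gamma\sum_{j,x}\|f_{jx}\|^2$. Expanding the
index $x$ in the modes of $h$, we obtain
\begin{equation}
 H\ge\gamma\,(N_{\rm ex}+M),\qquad
 M=\sum_jd_j^\dagger K^{-1}d_j ,
 \label{eq:compare}
\end{equation}
where $N_{\rm ex}=\sum_{m\ge1}\beta_m^\dagger\beta_m$ and
$d_j=\bar n_j\beta_0-\rho_ja_j$. The operators $N_{\rm ex}$ and $M\ge0$
commute. It therefore remains to show that $M$ has a gap of at least one
on the states with $N_{\rm ex}=0$.

Let $\delta>0$. Every such state is obtained by inserting a function
$F(S)$ into the sum in Eq.~\eqref{eq:Psi}. With
$w(S)\propto|\rho^S|^2/|S|!$ normalised to one, its squared norm is
$\sum_Sw(S)|F(S)|^2$, and
\begin{equation}
 \langle M\rangle=\sum_Sw(S)\sum_{j\in S}|F(S)-F(S\setminus\{j\})|^2 .
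 \label{eq:dirichlet}
\end{equation}
Thus $-M$ acts on $F$ as the generator of a reversible Markov chain. Each
element of $S$ is removed at rate $1$, and each $j\notin S$ is added at
rate $|\rho_j|^2/(|S|+1)$.

We bound the gap of this chain by a standard coupling argument
\cite{Levin}. Call two sets adjacent if they are of the form
$A\cup\{i\}$ and $A$, or $A\cup\{i\}$ and $A\cup\{l\}$. Let $MF=\mu F$
with $F$ real and $\mu>0$. Choose an adjacent pair for which
$F(S)-F(S')$ takes its largest value $F_*>0$, and let $S$ and $S'$ jump
jointly as follows.
\begin{itemize}
\item Elements of $A$ are removed from both sets together.
\item An element outside $S\cup S'$ is added to both at the smaller of the
two rates. Any excess rate belongs to the smaller set, and leads to an
adjacent pair of the second form.
\item The element $i$ is removed at rate $1$, together with $l$ in the
second form. This makes the sets equal.
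\item The addition of $i$ or $l$ to the set that lacks it is made
separately.
\end{itemize}
Every jump leaves the sets equal or adjacent, so none increases the
difference of $F$, and at rate at least $1$ this difference drops to zero.
Hence $\mu F_*=MF(S)-MF(S')\ge F_*$, and $\mu\ge1$.

This proves the bound for $\delta>0$, and by continuity for $\delta=0$. At
$\delta=0$ the holes are conserved, and in the sector with a single hole
at $j$ the Hamiltonian is $h+U|j\rangle\langle j|$. The gap is then
exactly $\gamma$. \hfill$\square$

\medskip
The same proof applies to site-dependent parameters with
$g_j^2=U_j\delta_j$, and it allows complex tunnelling amplitudes.

We will need two consequences for the number statistics in $\Psi$. Taking
$F(S)=|S|$ in Eq.~\eqref{eq:dirichlet} and using the unit gap gives
\begin{equation}
 \operatorname{Var}K\le\langle K\rangle\le N .
 \label{eq:var}
\end{equation}
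Furthermore, $c_j\Psi=0$ implies
$\delta\langle n_j\rangle=U|\phi_j|^2\langle\bar n_jK\rangle$. Since
$\bar n_j\le\bar n_jK\le N$, summing over $j$ yields
\begin{equation}
 \langle K\rangle\le N\delta/\gamma,\qquad
 N-\langle K\rangle\le NU/\delta .
 \label{eq:means}
\end{equation}

\section{Adding the frequency sweep}
\label{sec:sweep}

\subsection{Response to a change of detuning}

General adiabatic theorems give times that grow at least like
$\|\partial H\|/\gamma^2$, where $\partial H$ is the derivative along the
path \cite{Jansen}. Since $\partial H$ is extensive, this would be very
costly here. We show instead that the relevant part of it,
\begin{equation}
 B=\sqrt\delta\sum_{j\in\Lambda}a_j^\dagger c_j ,
\end{equation}
is bounded relative to $H$ itself. For every $N$-atom state $\psi$,
\begin{equation}
 \|B\psi\|\le\sqrt N\,\|H\psi\| .
 \label{eq:relative}
\end{equation}

The derivation uses a Bochner identity, of the kind known for particle
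systems \cite{Boudou}. Write $H=\sum_\mu L_\mu^\dagger L_\mu$, with
$L_m=\sqrt{E_m}\beta_m$ for modes and $L_j=c_j$ for sites. These operators
commute with one another. Define one-atom vectors
$u_m=\sqrt{E_m}\phi^{(m)}$ and $u_j=-\sqrt U|j\rangle$, and projectors
$p_m=1$ and $p_j=\bar n_j$, so that $p_\mu L_\mu=L_\mu$. Then
\begin{align}
 L_\mu L_\nu^\dagger&=L_\nu^\dagger L_\mu
  +\langle u_\mu|u_\nu\rangle p_\mu p_\nu ,\\
 c_jc_j^\dagger&=(\delta+Ub_j^\dagger b_j)\bar n_j
  +\langle u_j|u_j\rangle\bar n_j ,
\end{align}
where the first line holds unless $\mu$ and $\nu$ are the same site.
Inserting these into
$\|H\psi\|^2=\sum_{\mu,\nu}\langle L_\mu\psi|L_\mu
L_\nu^\dagger|L_\nu\psi\rangle$ gives
\begin{align}
 \|H\psi\|^2={}&{\sum_{\mu,\nu}}'\|L_\mu L_\nu\psi\|^2
 +\Big\|\sum_\mu u_\mu\otimes L_\mu\psi\Big\|^2\nonumber\\
 &+\sum_j\langle c_j\psi|\delta+Ub_j^\dagger b_j|c_j\psi\rangle ,
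\end{align}
where the prime excludes equal sites. Therefore
$\|H\psi\|^2\ge\delta\sum_j\|c_j\psi\|^2$. As
$\|B\psi\|\le\sqrt\delta\sum_j\|c_j\psi\|$, the Cauchy--Schwarz inequality
gives Eq.~\eqref{eq:relative}.

\subsection{Loading the fibre potential}

For a tolerated error $0<\epsilon<1$ we define
\begin{align}
 \delta_i&=\frac{\epsilon\gamma}{9N},\qquad
 \delta_f=\frac{9NU}{\epsilon},\qquad
 \Sigma=\ln\frac{\delta_f}{\delta_i},\\
 q&=\Big\lceil\log_2\big(5\Sigma\sqrt{N/\epsilon}\,\big)\Big\rceil .
\end{align}
The pulse is switched on at $t=0$, follows
\begin{equation}
 \delta(t)=\delta_ie^{t/\tau},\qquad g(t)=\sqrt{U\delta(t)},
 \label{eq:pulse}
\end{equation}
and is switched off at $t_f=\Sigma\tau$.

\medskip\noindent\textbf{Theorem 2.} \emph{Let the system start in the Mott
state. If}
\begin{equation}
 \tau\ge200\,q\sqrt N/\gamma ,
 \label{eq:tau}
\end{equation}
\emph{then $|\langle N|\psi(t_f)\rangle|^2\ge1-\epsilon$. In particular, a
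total time}
\begin{equation}
 t_f=O\Big(\frac{\sqrt N}{\gamma}\,
 \ln^2\frac{9NU}{\epsilon\gamma}\Big)
 \label{eq:time}
\end{equation}
\emph{suffices, with a universal constant.}\medskip

The proof follows the superadiabatic strategy of iterating corrections and
controlling them by Cauchy estimates \cite{Berry,Nenciu}. The new input is
Eq.~\eqref{eq:relative}, which provides a region of analyticity of width
$1/\sqrt N$.

\emph{Approximate solutions.} Let $\sigma=\ln\delta$ and $\kappa=1/\tau$,
and let primes denote derivatives with respect to $\sigma$. Let $G$ be the
inverse of $H$ on the complement of $\Psi$, with $G\Psi=0$, so that
$\|G\|\le1/\gamma$. Define $\chi_0=\Psi$ and
\begin{equation}
 \chi_{p+1}=\Psi+i\kappa G\,\mathcal T(\chi_p),\quad
 \mathcal T(\chi)=\chi'-\langle\Psi|\chi'\rangle\chi .
 \label{eq:iterate}
\end{equation}
Then $\langle\Psi|\chi_p\rangle=1$ and
$H\chi_{p+1}=i\kappa\mathcal T(\chi_p)$. For $\chi=\chi_{q-1}$ it follows
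that $(i\partial_t-H)\chi$ is a multiple of $\chi$ plus a remainder of
norm
\begin{equation}
 r=\kappa\|\mathcal T(\chi_{q-1})-\mathcal T(\chi_{q-2})\| .
\end{equation}

\emph{Analytic continuation.} Fix a point $\sigma_0$. From now on $H$,
$B$, $G$ and $\Psi$ refer to this point, and
$\tilde K=K-\langle K\rangle$. By Eq.~\eqref{eq:Psi}, the ground state at
$\sigma_0+z$ is $Z(z)^{-1/2}e^{z\tilde K/2}\Psi$, where
$Z(z)=\langle\Psi|e^{z\tilde K}|\Psi\rangle$. Conjugation with
$e^{z\tilde K/2}$ multiplies $a_j^\dagger b_j$ by $e^{z/2}$ and its
adjoint by $e^{-z/2}$, and leaves the other terms unchanged. Hence
\begin{align}
 H_z&\equiv e^{-z\tilde K/2}H(\sigma_0+z)e^{z\tilde K/2}
 =H+(e^z-1)B\nonumber\\
 &=W_zH,\qquad W_z=1+(e^z-1)BG ,
\end{align}
where we used $B\Psi=0$.

For complex $|z|\le1/(5\sqrt N)$, Eq.~\eqref{eq:relative} gives
$\|W_z-1\|\le1/4$. The kernel of $H_z$ is then spanned by $\Psi$. Its left
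null vector and reduced resolvent are analytic in $z$ and given by
\begin{equation}
 \ell_z=\langle\Psi|W_z^{-1},\qquad
 R_z=\big(1-|\Psi\rangle\ell_z\big)GW_z^{-1}.
\end{equation}
Indeed $\ell_z\Psi=1$, $R_z\Psi=0$, $\ell_zR_z=0$ and
$H_zR_z=1-|\Psi\rangle\ell_z$. We have $\|W_z^{-1}\|\le4/3$, and
$|\ell_z\psi|\le\|\psi\|/3$ for $\psi\perp\Psi$. Therefore
\begin{equation}
 \|\ell_z\|\le\frac43,\qquad
 \|R_z\|\le\frac{\sqrt{10}}{3}\,\frac{4}{3\gamma}\le\frac{\sqrt2}{\gamma}.
 \label{eq:Rbound}
\end{equation}

For real $z$ write $\chi_p(\sigma_0+z)=Z^{-1/2}e^{z\tilde K/2}y_p(z)$.
Equation~\eqref{eq:iterate} turns into $y_0=\Psi$ and
\begin{equation}
 y_{p+1}=\Psi+i\kappa R_zT(y_p),\quad T(y)=Dy-(\ell_zDy)\,y ,
 \label{eq:iterate2}
\end{equation}
with $D=\partial_z+\tilde K/2$. The derivative of $Z$ drops out because
$\ell_zy_p=1$. This recursion continues the $y_p$ analytically in $z$.

\emph{Weighted norms.} Let $\theta_0=1/(10\sqrt N)$. For
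$0\le\theta\le\theta_0$ put
\begin{equation}
 \|\psi\|_\theta^2=\langle\psi|\cosh(\theta\tilde K)|\psi\rangle,\quad
 \nn{y}_\theta=\sup_{|z|\le\theta}\|y(z)\|_\theta .
\end{equation}
The operator $e^{\pm\theta\tilde K/2}R_ze^{\mp\theta\tilde K/2}$ is the
reduced resolvent $R_{z\mp\theta}$ for the base point $\sigma_0\pm\theta$.
Equation~\eqref{eq:Rbound} holds at every base point, so both of its
bounds remain valid in the norm $\|\cdot\|_\theta$ for $|z|\le\theta_0$.

For $0<\eta\le\theta$, Cauchy's estimate bounds
$\nn{\partial_zy}_{\theta-\eta}$ by $\nn{y}_\theta/\eta$. The inequality
$\cosh\theta k\ge\tfrac12\eta^2k^2\cosh[(\theta-\eta)k]$ bounds
$\nn{\tilde Ky}_{\theta-\eta}$ by $\sqrt2\,\nn{y}_\theta/\eta$. Together
these give $\nn{Dy}_{\theta-\eta}\le7\nn{y}_\theta/(4\eta)$. With
$u=y-\bar y$ we have
\begin{equation}
 T(y)-T(\bar y)=Du-(\ell_zDu)\,y-(\ell_zD\bar y)\,u .
\end{equation}
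If $\nn{y}_\theta$ and $\nn{\bar y}_\theta$ are at most $9/8$, it follows
that
\begin{equation}
 \nn{T(y)-T(\bar y)}_{\theta-\eta}\le\frac7\eta\,\nn{y-\bar y}_\theta .
 \label{eq:lip}
\end{equation}

\emph{Contraction.} Let $v\le N$ be the largest ground-state variance of
$K$ for $|\sigma-\sigma_0|\le\theta_0$. The second derivative of
$\ln Z(z)$ is the variance at $\sigma_0+z$, and $\ln Z$ and its first
derivative vanish at $z=0$. Hence $\|\Psi\|_{\theta_0}^2\le e^{1/200}$ and
\begin{align}
 \|\tilde K\Psi\|_{\theta_0}^2
 &=\tfrac12[Z''(\theta_0)+Z''(-\theta_0)]\nonumber\\
 &\le e^{1/200}(v+\theta_0^2v^2)\le2v .
\end{align}
As $y_1-y_0=i\kappa R_z\tilde K\Psi/2$, we find
$\nn{y_1-y_0}_{\theta_0}\le\kappa\sqrt v/\gamma$.

Now take $\eta=\theta_0/q$ and $\theta_p=\theta_0-p\eta$.
Condition~\eqref{eq:tau} says that $\kappa/\eta\le\gamma/20$. By
Eqs.~\eqref{eq:Rbound} and \eqref{eq:lip}, each step of the recursion
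multiplies differences by at most $7\sqrt2/20<1/2$. Induction gives
\begin{equation}
 \nn{y_p-y_{p-1}}_{\theta_p}\le2^{1-p}\kappa\sqrt v/\gamma,
 \quad1\le p\le q .
\end{equation}
These differences sum to at most $1/100$, so the condition
$\nn{y_p}_{\theta_p}\le9/8$ holds at every step. Setting $z=0$, and using
Eq.~\eqref{eq:lip} once more for $r$, we obtain at every $\sigma_0$
\begin{equation}
 \|\chi-\Psi\|\le\frac{\sqrt{v/N}}{100},\qquad
 r\le\tfrac75\,2^{-q}\kappa\sqrt N .
 \label{eq:final}
\end{equation}

\emph{Total error.} We measure errors by the sine $d$ of the angle between
two rays, which is a metric. The exact evolution is unitary and
$\|\chi\|\ge1$, so $d(\psi,\chi)$ grows at a rate of at most $r$. Over the
whole pulse it increases by at most
$\tfrac75\,2^{-q}\sqrt N\,\Sigma\le0.28\sqrt\epsilon$.

By Eq.~\eqref{eq:means}, the Mott state is within $\sqrt\epsilon/3$ of
$\Psi$ at $\delta_i$, and $|N\rangle$ is within $\sqrt\epsilon/3$ of
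$\Psi$ at $\delta_f$. Since $0\le K\le N$, we also have
$\operatorname{Var}K\le N\min(\langle K\rangle,N-\langle K\rangle)$. At
both ends this gives $v/N\le e^{\theta_0}\epsilon/9$, and hence
$d(\chi,\Psi)\le0.004\sqrt\epsilon$ by Eq.~\eqref{eq:final}. Altogether
\begin{equation}
 d\big(\psi(t_f),|N\rangle\big)
 \le\big(\tfrac23+0.008+0.28\big)\sqrt\epsilon<\sqrt\epsilon ,
\end{equation}
which completes the proof. \hfill$\square$

\section{Atomic State}
\label{sec:state}

The pulse produces $N$ atoms in the single orbital $\phi$, with a fidelity
that can exceed the bound \eqref{eq:linear} by an exponentially large
factor. Suppose that there are no spectators, or that they are simply
undriven $a$ atoms filling the rest of $X$. Then $h$ is, up to a constant,
the bare Hamiltonian of lattice and fibre. Once the spectators have been
pushed out, $|N\rangle$ is the many-body ground state of the trap.

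In every case, all later motion is a one-atom problem, and it maps
$|N\rangle$ to another single-mode Fock state. The $b$ lattice can
therefore be lowered and the fibre potential deepened to form the ring
trap of Ref.~\cite{HB}. A one-atom error probability $\epsilon_1$ in this
step costs at most $N\epsilon_1$.

Let us now estimate $\gamma$. Write a one-atom state as
$f=\alpha\phi+f_\perp$. Then
$|\alpha\phi_j|\le|f_j|+(1-|\phi_j|^2)^{1/2}\|f_\perp\|$, while the energy
of $f$ in Eq.~\eqref{eq:gamma} is at least
$U|f_j|^2+E_1\|f_\perp\|^2$. The Cauchy--Schwarz inequality gives the
first of the bounds
\begin{equation}
 \frac{UE_1}{U+E_1}\min_{j\in\Lambda}|\phi_j|^2\le\gamma\le E_1 .
\end{equation}
The second follows from a combination of $\phi$ and $\phi^{(1)}$ that
vanishes at $j$. During the pulse the fibre potential should thus be
shallow enough for $\phi$ to cover all of $\Lambda$.

As an example, take $X=\Lambda$ to be a loop of $N$ equivalent sites
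around the fibre, with tunnelling $J$. The lowest state in
Eq.~\eqref{eq:gamma} is $\cos[k(x-N/2)]$ with $0<k<\pi/N$, and
\begin{equation}
 \gamma=2J(1-\cos k),\qquad U=2J\sin k\,\tan(kN/2).
\end{equation}
For $N=12$ and $U=1.6J$ this gives $\gamma\approx0.047J$, compared with
$E_1=0.27J$. For large $N$ at fixed $U/J$ one finds $\gamma/E_1\to1/4$.
No adiabatic path that ends with free atoms in this trap can have a
minimum gap above $E_1$, so ours is then within a factor of four of the
best possible. The loading time is $\sqrt N/E_1$ up to logarithms. By
comparison, $N$ successive one-atom transfers, each slow enough to resolve
the level spacing, take a time of order $N/E_1$.

The theorems hold for the model \eqref{eq:model}, and we have not
identified a specific atomic species that meets conditions (i)--(iii).
The sign in (iii) is not essential. Complex conjugation maps the evolution
under $H$ to that under $-H^*$, so a repulsive interaction loads the
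highest mode of the band instead of the lowest. A residual term $H_1(t)$,
such as a weak $b$--$b$ interaction or unequal $a$ energies, adds at most
$\int\|H_1\|\,dt$ to the distance $d$. Higher bands and atom loss are not
included.

The constant in Eq.~\eqref{eq:tau} has not been optimised. For the example
above and $\epsilon=0.01$ it requires $\tau\approx8\times10^3/\gamma$,
which is too slow for an experiment with $J/2\pi$ near 100~Hz. The first
non-adiabatic correction, $\chi_1-\Psi$, has a norm of at most
$\sqrt N/(2\gamma\tau)$. This suggests that much faster sweeps will work,
but we have not proved it.

\section{Conclusion}
\label{sec:con}

We have shown that a lattice-loaded fibre trap need not be restricted to
special atom numbers or to highly excited samples. Tying the amplitude of
a drive to its detuning gives an exact path from the Mott insulator to a
Fock state of the lowest trap mode, for any atom number and any trap
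shape. The minimum gap on this path equals that of a single atom next to a
single hole, and one exponential chirp follows the path in a time of order
$\sqrt N/\gamma$, with only a logarithmic dependence on the error. Since
complex tunnelling is allowed, the target mode may also carry a persistent
current around the fibre. It remains open whether the factor $\sqrt N$ can
be removed, and how far the result extends to atoms that keep interacting
in the fibre potential.

\end{document}
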